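\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,enumerate}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{remark}{Remark}

\DeclareMathOperator{\sech}{sech}
\newcommand{\ep}{\epsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\jp}[1]{\langle #1\rangle}
\renewcommand{\hat}{\widehat}

\title[Ripples in the gravity-capillary Whitham equation]{Sharp Ripple Asymptotics and the Absence of Solitary Waves in the Gravity-Capillary Whitham Equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study supercritical traveling waves of the Whitham equation with surface tension. For Bond numbers between $0$ and $1/3$, Johnson \& Wright found generalized solitary waves whose far field oscillations are smaller than any power of the long wave parameter $\ep$. We prove that their amplitude is asymptotic to $C\ep^{-1}e^{-\pi k_*/\ep}$, where $k_*$ is the resonant wave number and $C$ is positive for every such Bond number. We also find, to leading order, the smallest tail that any bounded nonperiodic wave can have. Consequently there are no solitary waves of slightly supercritical speed, whatever their size or shape. For Bond numbers above a threshold less than $1/3$, we rule out square integrable solitary waves at every supercritical speed.
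\end{abstract}

\maketitle

\section{Introduction}

\subsection{A fully dispersive model}
Whitham \cite{Wh} proposed pairing the exact linear phase speed of water waves with the simplest shallow water nonlinearity. With surface tension, and in nondimensional variables, the resulting equation is
\[
u_t+(m(D)u+u^2)_x=0,\qquad m(k)=\sqrt{(1+\beta k^2)\frac{\tanh k}{k}},
\]
where $D=-i\partial_x$ and $\beta>0$ is the Bond number. Traveling waves $u=w(x-ct)$ are governed by the profile equation
\be\label{TWE}
p(D)w=w^2,\qquad p:=c-m.
\ee
A \emph{solution} will always be a bounded real function satisfying \eqref{TWE} in the sense of distributions. A \emph{solitary wave} is a nonzero solution tending to $0$ at $\pm\infty$. The speed is \emph{supercritical} if $c>m(0)=1$.

When $\beta\in(0,1/3)$ there is a unique $k_*>0$ with $m(k_*)=1$. Long waves resonate with short waves of this wave number. To describe them, put
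\be\label{scaling}
\gamma=\frac{1-3\beta}{6},\qquad c=1+\gamma\ep^2,\qquad \sigma(X)=\frac32\sech^2\Big(\frac X2\Big).
\ee
Here $\sigma$ is the KdV profile, which solves $\sigma''-\sigma+\sigma^2=0$.

\subsection{Ripples}
Adapting a method of Beale \cite{Be}, Johnson \& Wright \cite{JW} proved that for each $\beta\in(0,1/3)$ and all small $\ep>0$, equation \eqref{TWE} has a solution
\be\label{JW}
w_\ep(x)=\gamma\ep^2\sigma(\ep x)+R_\ep(\ep x)+P_\ep(x).
\ee
The functions $R_\ep$ and $P_\ep$ are smooth and even, and $|R_\ep(X)|\le C\ep^4e^{-q_*|X|}$ for some $q_*>0$. The ``ripple'' $P_\ep$ is a periodic solution of \eqref{TWE} with $\|P_\ep\|_\infty\le C_r\ep^r$ for every $r$. Their theorem does not say how small $P_\ep$ is, nor whether it can vanish. Johnson, Truong \& Wheeler \cite{JTW} later obtained waves with more general phase shifts by a center manifold reduction, and Maehlen \cite{Ma} drew attention to the apparent lack of supercritical solitary waves. We know of no earlier exponential upper bound, and of no lower bound, for the ripples of \eqref{TWE}.

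More is known for related problems. For the Euler equations, exponential upper bounds are due to Sun \& Shen \cite{SS} and Lombardi \cite{Lo}, and Sun \cite{Su} excluded small, even, exponentially decaying supercritical solitary waves when $\beta$ is just below $1/3$. For the fifth order KdV equation, nonexistence goes back to \cite{AM,Ec,HM} and formal amplitude asymptotics to \cite{PRG,GJ,AY}; see \cite{Fa} for a recent account. In such problems the leading coefficient of the ripple is a ``Stokes constant,'' and it is usually hard to decide whether it vanishes. Other nonlinearities do allow solitary waves at special parameter values \cite{BGP}; see also \cite{BGLP}.

\subsection{Formal computations and the main results}
We begin with a formal calculation in the wave number domain, of the kind introduced by Akylas \& Yang \cite{AY}. The Fourier transform of $\gamma\ep^2\sigma(\ep x)$ is $3\gamma k/\sinh(\pi k/\ep)$, which is close to $6\gamma ke^{-\pi k/\ep}$ for $k\gg\ep$. So suppose that $\hat w(k)\approx U(|k|)e^{-\pi|k|/\ep}$. In the convolution $\hat w*\hat w(k)$ only wave numbers between $0$ and $k$ matter as $\ep\to0$. With $p_0:=1-m$, equation \eqref{TWE} becomes
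\be\label{inner}
p_0(k)U(k)=\int_0^kU(l)U(k-l)\,dl,\qquad U(k)=6\gamma k+O(k^3)\ \text{ as }k\to0^+.
\ee
Because $p_0>0$ on $(0,k_*)$, there is no cancellation in this equation before the resonance is reached.

\begin{lemma}\label{inner lemma}
Problem \eqref{inner} has a unique continuous solution on $[0,k_*)$. It satisfies $0<U(k)\le Ck/(k_*-k)$ on $(0,k_*)$, and therefore
\[
\Theta:=\int_0^{k_*}U(l)U(k_*-l)\,dl\in(0,\infty).
\]
\end{lemma}

The proof is in the Appendix. Formally, the pole of $U$ at $k_*$ generates the tail $a_\ep\sin(k_*|x|)$, where
\be\label{aep}
a_\ep:=\frac{2\pi\Theta}{m'(k_*)}\,e^{-\pi k_*/\ep}.
\ee
Our main result is that $a_\ep$ is the true threshold, among all solutions.

\begin{theorem}\label{main}
Fix $\beta\in(0,1/3)$ and let $c=1+\gamma\ep^2$. The following hold as $\ep\to0^+$.
\begin{enumerate}[(i)]
\item The ripple in \eqref{JW} has $P_\ep(0)<0$ and
\[
\|P_\ep\|_\infty=(1+o(1))\,\frac{2\pi\Theta}{1-3\beta}\,\frac{e^{-\pi k_*/\ep}}{\ep}.
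\]
\item There are an even solution $w^\sharp_\ep$ and a periodic solution $P^\sharp_\ep$ of \eqref{TWE} such that
\[
|w_\ep^\sharp(x)-\gamma\ep^2\sigma(\ep x)-P^\sharp_\ep(|x|)|\le C\ep^4e^{-\ep|x|/10},\qquad \|P^\sharp_\ep\|_\infty=(1+o(1))a_\ep.
\]
\item No nonperiodic solution has an asymptotically smaller tail. Specifically, for each $\vartheta\in(0,1)$ there is $\ep_0>0$ such that, if $\ep<\ep_0$, every solution with
\[
\limsup_{x\to-\infty}|w(x)|\le\vartheta a_\ep\quad\text{or}\quad\limsup_{x\to+\infty}|w(x)|\le\vartheta a_\ep
\]
is periodic.
\end{enumerate}
\end{theorem}

Part (iii) assumes nothing about the size, symmetry or number of crests of $w$. It has an immediate consequence.

\begin{cor}\label{cor}
For every $\beta\in(0,1/3)$ there is $c_0>1$ such that \eqref{TWE} has no solitary waves with $1<c<c_0$. Indeed, no nonzero solution with such a speed tends to zero at even one end of the line.
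\end{cor}

For Bond numbers that are not too small we can remove the restriction on the speed.

\begin{theorem}\label{all speeds}
There is $\beta_0<1/3$ such that \eqref{TWE} has no nonzero solution in $L^2(\R)$ when $\beta>\beta_0$ and $c>1$. For any $\beta>0$, it has none when $c\ge5/2$.
\end{theorem}

Section \ref{strong} treats $\beta\ge1/3$ and large speeds. Theorem \ref{main} is proved in Section \ref{weak}, and the proof of Theorem \ref{all speeds} is finished in Section \ref{near}. Section \ref{discussion} describes what remains open.

\section{Conventions}

\subsection{Fourier analysis}
We write $\hat f(k)=\frac1{2\pi}\int f(x)e^{-ikx}dx$, so that $\hat{fg}=\hat f*\hat g$. We put $\jp K=(1+K^2)^{1/2}$ and $t_+=\max\{t,0\}$.

\subsection{Big $C$ notation}
Constants $C$, and the bounds implied by $O$ and $o$, do not depend on $\ep$ or on the solution in question. In Section \ref{weak} and the Appendix they may depend on $\beta$, and $\ep$ is always sufficiently small.

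\subsection{The symbol}\label{symbol}
With $y=k^2$ we have $m^2-1=F(y)/\Phi(y)$, where
\[
\Phi(y)=k\coth k=1+\sum_{n\ge1}\frac{2y}{y+n^2\pi^2},\qquad F(y)=1+\beta y-\Phi(y).
\]
The function $F$ is strictly convex, $F(0)=0$, $F'(0)=\beta-1/3$ and $F\to\infty$. Hence $m>1$ for $k\ne0$ if $\beta\ge1/3$. If $\beta<1/3$, then $p_0=1-m=\gamma k^2+O(k^4)$ has a single positive zero $k_*$, which is simple, and $p_0>0$ on $(0,k_*)$.

\subsection{The KdV linearization}\label{kdv}
Put $\K_0r=(1-\partial_X^2)^{-1}(2\sigma r)=e^{-|\cdot|}*(\sigma r)$. This operator is compact on $L^2$. It is also compact on the space of Borel functions with norm $\sup e^{-\theta|X|}|r(X)|$, for $|\theta|\le1/4$. In each of these spaces the kernel of $1-\K_0$ is spanned by $\sigma'$, since the other solutions of $r''-r+2\sigma r=0$ grow like $e^{|X|}$. So $1-\K_0$ is invertible on even functions.

\section{No supercritical solitary waves when $\beta\ge1/3$}\label{strong}

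Here a Pohozaev identity is enough.

\begin{proposition}\label{poho}
Let $c_\sharp(\beta)=\sup_k(m-3km')$. If $c\ge c_\sharp(\beta)$, then \eqref{TWE} has no nonzero solution in $L^2$. The function $c_\sharp$ is continuous, is at most $5/2$, and equals $1$ for $\beta\ge1/3$.
\end{proposition}

\begin{proof}
Let $w\in L^2$ be a solution. Since $(m(D)+1)w=(c+1)w-w^2$ and $H^r\cap L^\infty$ is an algebra, $w$ lies in every $H^r$. Let $\xi=L\sin(x/L)$. Pairing \eqref{TWE} with $2\xi w'$ in $L^2$ gives
\[
(w,[p(D),\xi]w')-(p(D)w,\xi'w)=-\frac23\int\xi'w^3.
\]
We have $p(D)e^{\pm ix/L}=e^{\pm ix/L}p(D\pm1/L)$ and $p'$ is bounded, so $[p(D),\xi]\to-ip'(D)$ strongly as $L\to\infty$. Using $\int w^3=(p(D)w,w)$ we get in the limit
\[
\int(c-m+3km')|\hat w|^2dk=0.
\]
If $c\ge c_\sharp$, the weight is positive almost everywhere, and so $w=0$.

With $u=\beta k^2$ we have $km'/m\ge u/(1+u)-1/2$ and $m\le\sqrt{1+u}$. Thus
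\[
m-3km'\le m\,\frac{5-u}{2(1+u)}\le\frac52.
\]
The left side equals $1$ at $k=0$ and is negative for $u>5$, so $c_\sharp$ is continuous. If $\beta\ge1/3$, convexity gives $yF'\ge F\ge0$, while $y\Phi'/\Phi=\frac12-k/\sinh 2k\le\frac12$. Hence $kmm'=y(F/\Phi)'\ge\frac12(m^2-1)$. It follows that $km'\ge\frac12(m-1)\ge0$, and so $m-3km'\le1$.
\end{proof}

\section{The ripple when $\beta\in(0,1/3)$}\label{weak}

In this section $\beta\in(0,1/3)$ is fixed and $c$ is as in \eqref{scaling}.

\subsection{Splitting the profile equation}
We first separate the long wave from the resonant oscillation.

\begin{lemma}\label{fractions}
We have
\be\label{pf}
\frac1{p(k)}=\frac{A}{k^2+\mu^2}+\frac{B}{\kappa^2-k^2}+\eta(k),
\ee
where $\mu=\ep+O(\ep^3)$, $\kappa=k_*+O(\ep^2)$, $A=\gamma^{-1}+O(\ep^2)$ and $B=2\kappa/m'(\kappa)$. The remainder $\eta$ is a real, even symbol of order $-1/2$, analytic and uniformly bounded on a fixed strip $|\Im k|\le b$. The operator $\eta(D)$ is convolution with an even kernel $H$, and
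\be\label{H}
|H(x)|+|xH'(x)|\le C|x|^{-1/2}e^{-b|x|}.
\ee
\end{lemma}

The proof is in the Appendix. Put
\[
G(x)=\frac A{2\mu}e^{-\mu|x|},\qquad J=G+H,\qquad\omega=\frac B\kappa,\qquad\alpha=\pi\omega\Theta e^{-\pi\kappa/\mu}.
\]
Then $\alpha=(1+O(\ep))a_\ep$, and we work with $\mu$ and $\alpha$ from now on.

\begin{remark}\label{general}
The proof of Theorem \ref{main}(iii), with $\alpha$ in place of $a_\ep$, uses only the following facts. Formula \eqref{pf} holds with $\eta$ and $H$ as in Lemma \ref{fractions}; $\mu\to0$, $A\to1/\gamma$, $\kappa\to k_*$, and $B$ has a positive limit; and $p\to p_0$ locally uniformly, where $p_0=\gamma k^2+O(k^4)$ is smooth, positive on $(0,k_*)$, and has a simple zero at $k_*$. We return to this in Section \ref{near}.
\end{remark}

The multiplier $(\kappa^2-k^2)/p(k)$ is invertible on tempered distributions. So for bounded $u$ and $\Gamma$, the equation $p(D)u=\Gamma$ holds exactly when $f=u-J*\Gamma$ solves $f''+\kappa^2f=B\Gamma$. In terms of $z=e^{-i\kappa x}(f-if'/\kappa)$, this reads
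\be\label{L}
u=\Re(ze^{i\kappa x})+J*\Gamma,\qquad z'=-i\omega\Gamma e^{-i\kappa x}.
\ee
We call $z$ the \emph{amplitude} of $u$ and $\Gamma$ its \emph{source}. When $\Gamma=u^2$, bootstrapping shows that $u$ is smooth with bounded derivatives. We also use \eqref{L} in the spaces $\X_\theta$ of Borel functions with norm
\[
\|r\|_\theta=\sup_x e^{-\theta\mu|x|}|r(x)|.
\]
For $|\theta|\le3/4$ we have
\be\label{Jbound}
\|J*\Gamma\|_\theta\le C\mu^{-2}\|\Gamma\|_\theta,\qquad\|H*\Gamma\|_\theta\le C\|\Gamma\|_\theta.
\ee

\subsection{The defect in the solvability condition}
By \eqref{L}, a localized $u$ must have $\hat\Gamma(\kappa)=0$. The next result produces a localized near-solution and measures by how much it violates this condition. It is the rigorous form of the calculation leading to \eqref{aep}.

\begin{proposition}\label{core}
There are smooth, real, even functions $v$ and $\rho$ with $p(D)v=v^2-\rho$ such that
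\begin{enumerate}[(a)]
\item $|v(x)-A^{-1}\mu^2\sigma(\mu x)|\le C\mu^4e^{-\mu|x|/4}$ and $|v'(x)|\le C\mu^3e^{-\mu|x|/4}$;
\item $|\rho(x)|+|J*\rho(x)|\le C\mu\alpha e^{-\mu|x|/4}$;
\item $\pi\omega\hat\rho(\kappa)=(1+o(1))\alpha$.
\end{enumerate}
\end{proposition}

The proof is in the Appendix. We will need slightly faster decay than (a) provides. Let $Z_v$ be the amplitude of $v$. It has limits at $\pm\infty$, which vanish because $v$ decays. Hence $|Z_v(x)|\le C\int_{|x|}^\infty(v^2+|\rho|)$. Suppose that $|v|\le C\mu^2e^{-\ell\mu|x|}+C\alpha e^{-\mu|x|/4}$ with $0<\ell\le3/8$. Then \eqref{L}, \eqref{Jbound} and (b) give the same bound with $2\ell$ in place of $\ell$. Starting from $\ell=3/16$ we obtain
\be\label{decay}
|v|\le C\mu^2e^{-3\mu|x|/4}+C\alpha e^{-\mu|x|/4},\qquad|Z_v|\le C\mu^3e^{-3\mu|x|/2}+C\alpha e^{-\mu|x|/4}.
\ee

\subsection{The linear problem}

\begin{lemma}\label{linear}
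Fix $|\theta|\le1/4$ and put $\K r=J*(2vr)$. Then $1-\K$ is invertible on the even functions in $\X_\theta$, and
\[
\|r\|_\theta\le C\|r-\K r\|_\theta\quad\text{for all $r\in\X_\theta$ with }r(1/\mu)=r(-1/\mu).
\]
\end{lemma}

\begin{proof}
In the variable $X=\mu x$, Proposition \ref{core}(a) and \eqref{Jbound} show that $\K=\K_0+O(\mu^2)$ in operator norm. Both claims hold for $\K_0$ by Section \ref{kdv}, since $\sigma'(1)\ne\sigma'(-1)$. Both survive small perturbations.
\end{proof}

\subsection{Nonlinear solvability}
From here on $\theta=1/8$. We truncate the nonlinearity, as is usual in center manifold theory (compare \cite{FS,JTW}). Put
\[
\N(r)=\min\{r^2,\delta_0^2\mu^4\},
\]
where $\delta_0>0$ is a small constant independent of $\ep$. The Lipschitz constant of $\N$ is $2\delta_0\mu^2$. Call $P\in\X_\theta$ a \emph{free wave} if it solves \eqref{L} with source $\N(P)$, and denote its amplitude by $Z_P$.

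\begin{lemma}\label{free}
\begin{enumerate}[(a)]
\item Let $P$ be a free wave with $a:=|Z_P(x_0)|\le\mu^3$ for some $x_0$. Then $P$ is a periodic solution of \eqref{TWE}, $\|P\|_\infty=a+O(a^2\mu^{-2})$, and
\[
|P(x)-\Re(Z_P(x_0)e^{i\kappa x})|\le Ca^2(\mu^{-2}+|x-x_0|).
\]
\item Let $r\in\X_\theta$ solve \eqref{L} with amplitude $z$ and source $\N(r)+F$, where $|F|\le Me^{-\theta\mu|x|}$. Then there is a free wave $P$ with $|r-P|+|z-Z_P|\le CM\mu^{-2}e^{-\theta\mu x}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) For two free waves, \eqref{L} and \eqref{Jbound} give
\[
\|P_1-P_2\|_\theta\le|Z_{P_1}(0)-Z_{P_2}(0)|+C\delta_0\|P_1-P_2\|_\theta.
\]
We take $\delta_0$ so small that $C\delta_0\le1/2$. Translates and reflections of free waves are free waves. So $P$ is determined by the values of $f=P-J*\N(P)$ and $f'$ at any one point. In particular $P$ is even about every zero of $f'$.

We may assume $x_0=0$ and $a>0$. Taking $P_2=0$ above gives $|P|\le2ae^{\theta\mu|x|}$. Hence, for $|x|\le4\pi/\kappa$,
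\[
Z_P(x)=Z_P(0)+O(a^2),\qquad J*\N(P)=O(a^2\mu^{-2}).
\]
It follows that $f'=-\kappa\Im(Z_Pe^{i\kappa x})$ has two zeros in $|x|\le2\pi/\kappa$. Therefore $P$ has a period of length at most $8\pi/\kappa$, and $\|P\|_\infty=a+O(a^2\mu^{-2})$. Thus $\N(P)=P^2\le Ca^2$, and the last estimate follows from \eqref{L}.

(b) Consider the map
\[
d\mapsto\Re(\zeta e^{i\kappa x})+J*\Gamma,\qquad\zeta(x)=i\omega\int_x^\infty\Gamma e^{-i\kappa y}dy,\qquad\Gamma=\N(r)-\N(r-d)+F.
\]
In the norm $\sup e^{\theta\mu x}|d(x)|$ its Lipschitz constant is $C\delta_0$, and it sends $0$ to a function of size $CM\mu^{-2}$. If $d$ is its fixed point, then $P=r-d$ is a free wave with amplitude $z-\zeta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(ii)]
We look for $w=v+r$, with $r\in\X_\theta$ even and
\begin{gather*}
r-\K r=\Re(ze^{i\kappa x})+J*(\N(r)+\rho),\\
z(x)=\omega\int_0^\infty\rho\sin(\kappa y)\,dy-i\omega\int_0^x(2vr+\N(r)+\rho)e^{-i\kappa y}dy.
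\end{gather*}
For even $r$ we have $z(-x)=\overline{z(x)}$, so the right side of the first equation is even. As a map on $\X_\theta$, it has Lipschitz constant $C(\mu+\delta_0)$ and is $O(\alpha)$ at $r=0$. By Lemma \ref{linear} there is a solution with $\|r\|_\theta\le C\alpha$.

Let $L=\mu^{-3/2}$. Then
\[
\int|vr|\le C\mu\alpha,\qquad\int_0^L\N(r)\le C\alpha^2\mu^{-1}e^{2\theta\mu L}=o(\alpha),\qquad\int_L^\infty|\rho|=o(\alpha).
\]
Therefore $z(L)=-i\pi\omega\hat\rho(\kappa)+o(\alpha)=-i\alpha+o(\alpha)$. Lemma \ref{free}(b), with $F=2vr+\rho$ and $M=C\mu\alpha$, gives a free wave $P$ with
\[
|r-P|+|z-Z_P|\le C\mu^{-1}\alpha e^{-\theta\mu x}.
\]
So $|Z_P(L)|=(1+o(1))\alpha$. By Lemma \ref{free}(a), $P$ is a periodic solution and $\|P\|_\infty=(1+o(1))\alpha$. Now $|r|\le C\alpha/\mu$ for $x\ge0$, and so everywhere by evenness. Thus $\N(r)=r^2$ and $w$ solves \eqref{TWE}. The estimate in (ii) follows from Proposition \ref{core}(a) and the expansions of $\mu$ and $A$.
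\end{proof}

\subsection{The Johnson--Wright ripple}

\begin{proof}[Proof of Theorem \ref{main}(i)]
The function $P=P_\ep$ is an even free wave of size $O(\mu^5)$. So $a:=Z_P(0)$ is real and $|a|\le C\mu^5$. By Lemma \ref{free}(a), $P(0)=(1+o(1))a$, $\|P\|_\infty=(1+o(1))|a|$, and
\be\label{vP}
vP=av\cos(\kappa x)+O(a^2e^{-\mu|x|/8}).
\ee
Put $d=w_\ep-v-P$, and let $\|\cdot\|$ be the norm of $\X_{-\theta_1}$ with $\theta_1=\min\{1/8,q_*/2\}$. Then $d$ is even, $\|d\|\le C\mu^4$, and $d$ solves \eqref{L} with source
\[
\Gamma=2vd+2vP+(2P+d)d+\rho.
\]
Since $d$ and $\Gamma$ decay, the amplitude $\zeta$ of $d$ vanishes at $\pm\infty$. Hence $\hat\Gamma(\kappa)=0$ and
\[
\|\zeta\|\le C\mu^{-1}\|\Gamma\|\le C(\mu\|d\|+\mu|a|+\alpha).
\]
One integration by parts gives $|G*(v\cos\kappa x)|\le C\,G*(\mu|v|+|v'|)\le C\mu e^{-\mu|x|/4}$. With \eqref{vP} and \eqref{Jbound}, this yields $\|J*(vP)\|\le C\mu|a|$. Also $\|J*((2P+d)d)\|\le C\mu^2\|d\|$. Lemma \ref{linear} now shows that $\|d\|\le C(\mu|a|+\alpha)$.

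We have $\int v=6\gamma\ep+O(\ep^3)$ and $|\int v\cos2\kappa x|\le C\int|v'|\le C\ep^2$. So the condition $\int\Gamma\cos\kappa x=0$ becomes
\[
(6\gamma\ep+O(\ep^2))\,a+2\pi\hat\rho(\kappa)=O(\ep\alpha).
\]
Since $6\gamma=1-3\beta$ and $\hat\rho(\kappa)=(1+o(1))\Theta e^{-\pi k_*/\ep}$, the result follows.
\end{proof}

\subsection{Estimates for arbitrary solutions}
Let $w$ be any solution, with amplitude $Z$, and put
\[
s=G*w^2,\qquad f=\Re(Ze^{i\kappa x}),\qquad h=s+|Z|.
\]
Then
\be\label{system}
w=f+s+H*w^2,\qquad f''+\kappa^2f=Bw^2,\qquad\mu^2s-s''=Aw^2.
\ee
Because $|G'|=\mu G$ and $w^2\ge0$, we have
\be\label{harnack}
|s'|\le\mu s.
\ee
The next lemma combines the test function method \cite{MP} with a spatial Hamiltonian of the kind studied in \cite{BS}.

\begin{lemma}\label{apriori}
Every solution has the following properties.
\begin{enumerate}[(a)]
\item $|w|+|Z|\le C\mu^{3/2}$ and $0\le s\le C\mu^2$.
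\item $|w(y)|\le Ch(x)e^{\mu|x-y|}$ for all $x$ and $y$.
\item There is a constant $\E$ such that
\[
\E=|Z|^2+\frac{B}{A\kappa^2}(\mu^2s^2-s'^2)+O(h^3)\quad\text{on }\R.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $\varphi=\sech(\mu(x-x_0))$ and $\phi=\varphi+\kappa^{-2}\varphi''$, so that $\varphi/2\le\phi\le2\varphi$. We have
\[
\int\phi f=\frac B{\kappa^2}\int\varphi w^2\ge0,\qquad G*\phi\ge\frac{A}{4\mu^2}\varphi,\qquad|H|*\phi\le C\varphi.
\]
Testing the first equation of \eqref{system} against $\phi$ therefore gives $\int\varphi w^2\le C\mu^2\int\varphi|w|$. By Cauchy--Schwarz, $\int\varphi w^2\le C\mu^3$ for every $x_0$. This bounds $s$, and it bounds the integral of $w^2$ over any unit interval.

Let $M=\|w\|_\infty>0$. Splitting the convolution at $|y|=\ell$ gives
\[
|H*w^2|\le C(M^2\ell^{1/2}+\mu^3\ell^{-1/2}),
\]
and the best $\ell$ makes this $CM\mu^{3/2}$. By \eqref{system}, $f$ and $f''$ have $L^1$ norm $O(\mu^{3/2})$ on unit intervals, so $|f|+|f'|\le C\mu^{3/2}$. Hence $M\le C\mu^{3/2}+CM\mu^{3/2}$, and (a) follows.

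(b) By \eqref{harnack}, $s(y)\le s(x)e^{\mu|x-y|}$. By \eqref{L},
\[
|Z(y)-Z(x)|\le C\Big|\int_x^yw^2\Big|\le C\mu s(x)e^{\mu|x-y|}.
\]
Finally $|H*w^2|\le C\mu^{3/2}|H|*|w|$, and this term can be absorbed in $\sup_ye^{-\mu|x-y|}|w(y)|$.

(c) Put
\[
Q(x)=-\int_0^\infty H'(y)\int_0^yw^2(x+t)\,w^2(x+t-y)\,dt\,dy.
\]
Differentiating, and then integrating by parts in $y$, gives $Q'=w^2(H*w^2)'$. Now differentiate the first equation of \eqref{system}, multiply by $w^2$, and use the other two equations. This shows that
\be\label{energy}
\E:=|Z|^2+\frac B{A\kappa^2}(\mu^2s^2-s'^2)+\frac{2B}{\kappa^2}\Big(Q-\frac{w^3}3\Big)
\ee
is constant. By (b) and \eqref{H}, $|w|\le Ch$ and $|Q|\le Ch^4$.
\end{proof}

\subsection{The lower bound}
The idea is as follows. Across a crest, the amplitude must change by about $2\alpha$. But the energy keeps its modulus below $\alpha$ on both sides.

\begin{proof}[Proof of Theorem \ref{main}(iii)]
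By reflection, it is enough to consider the first hypothesis. Suppose that along a sequence $\ep\to0$ there are nonperiodic solutions with $\limsup_{x\to-\infty}|w|\le\vartheta\alpha$, where $\vartheta<1$. We pass to subsequences freely.

\smallskip\noindent\emph{Step 1: the energy.} As $x\to-\infty$, the upper limits of $s$, $|H*w^2|$ and $|Z'|$ are $O(\alpha^2\mu^{-2})$. Since $f=\Re(Ze^{i\kappa x})$, it follows that $\limsup|Z|\le(\vartheta+o(1))\alpha$. Hence $\E\le(\vartheta^2+o(1))\alpha^2$. By Lemma \ref{apriori} and \eqref{harnack}, on all of $\R$,
\be\label{E1}
|Z|^2\le(\vartheta^2+o(1))\alpha^2+Cs^3,\qquad\mu^2s^2-s'^2\le C(\alpha^2+s^3).
\ee
In particular $|Z|\le C\mu^3$ and $w=s+O(\mu^3)$. Put $\tau=\alpha\mu^{-2}$. If the constant $\delta_1<\frac12\min\{\delta_0,\gamma\}$ is small enough, \eqref{E1} also shows that
\be\label{E2}
|s'|\ge\mu s/2\quad\text{wherever }\tau\le s\le\delta_1\mu^2.
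\ee

\smallskip\noindent\emph{Step 2: locating a crest.} If $s<\delta_1\mu^2$ everywhere, then $w$ is a free wave, and it is periodic by Lemma \ref{free}(a). So there is a first point $x_1$ at which $s=\delta_1\mu^2$. The functions $S(X)=A\mu^{-2}s(x_1+X/\mu)$ are uniformly bounded and satisfy $S''=S-S^2+O(\mu)$. They converge in $C^1_{\rm loc}$ to a bounded solution of $S''=S-S^2$ that is positive at $0$ and at most $1/2$ on $X\le0$. The phase portrait shows that this limit is a translate of $\sigma$.

We may therefore translate $w$ so that $A\mu^{-2}s(X/\mu)\to\sigma(X)$ in $C^1_{\rm loc}$. The function $\sigma(X+1)-\sigma(X-1)$ changes sign at $0$. So after a further translation by $o(1/\mu)$ we also have $w(1/\mu)=w(-1/\mu)$.

Choose $X_1>0$ with $\sigma(X_1)<\delta_1/(2\gamma)$. At $x=\pm X_1/\mu$ we have $\tau<s<\delta_1\mu^2$ and $\pm s'<0$. By \eqref{E2}, $s$ decays exponentially beyond these points until it reaches the value $\tau$, at points $x_-<0<x_+$. On $I=[x_-,x_+]$ we have $s\le C\mu^2e^{-\mu|x|/2}$, and $|Z|\le Cs$ by \eqref{E1}. Put $r=w-v$. Lemma \ref{apriori}(b) and the local convergence give
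\be\label{onI}
|w|\le C\mu^2e^{-\mu|x|/2}\ \text{ on }I,\qquad\sup_I|r|=o(\mu^2).
\ee
By \eqref{harnack}, $\tau\ge s(0)e^{-\mu|x_\pm|}$, and so
\be\label{far}
e^{-\mu|x_\pm|}\le C\alpha\mu^{-4}.
\ee
The function $r$ solves \eqref{L} with amplitude $z=Z-Z_v$ and source $w^2-v^2+\rho$. From \eqref{E1}, \eqref{decay} and \eqref{far},
\be\label{ends}
|z(x_\pm)|\le(\vartheta+o(1))\alpha.
\ee

\smallskip\noindent\emph{Step 3: comparison with $v$.} Let $r_I=r\mathbf 1_I$. On $I$,
\[
r_I-\K r_I=\Re(ze^{i\kappa x})+J*(r_I^2+\rho)+J*\big((w^2-v^2)\mathbf 1_{I^c}\big).
\]
By \eqref{onI}, $\|J*r_I^2\|_\theta=o(1)\|r_I\|_\theta$, and $J*\rho=o(\alpha)$. We claim that the last term is $o(\alpha)e^{\theta\mu|x|}$ on $I$. It has three parts.
\begin{itemize}
\item By \eqref{decay} and \eqref{far}, $|J*(v^2\mathbf 1_{I^c})|\le C\mu^{-2}\sup_{I^c}v^2=o(\alpha)$.
\item We have $h(x_\pm)\le C\tau$. So Lemma \ref{apriori}(b) and \eqref{H} give $|H*(w^2\mathbf 1_{I^c})|\le C\tau^2=o(\alpha)$ on $I$.
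\item On $I$, $G*(w^2\mathbf 1_{I^c})\le\tau\sum_\pm e^{-\mu|x-x_\pm|}\le\tau e^{\theta\mu|x|}\sum_\pm e^{-\theta\mu|x_\pm|}$, which is $o(\alpha)e^{\theta\mu|x|}$ by \eqref{far}.
\end{itemize}
Off $I$ we have $|r_I-\K r_I|=|\K r_I|\le C\|r_I\|_\theta$. By \eqref{far} this is $o(1)\|r_I\|_\theta e^{\theta\mu|x|}$ there. Lemma \ref{linear} now gives
\[
\|r_I\|_\theta\le C\sup_I|z|+o(\alpha).
\]
On the other hand, $w^2-v^2=(w+v)r$. So \eqref{L} and \eqref{onI} show that for $x\in I$,
\[
z(x)-z(x_-)=-i\omega\int_{x_-}^x\rho e^{-i\kappa y}dy+O(\mu\|r_I\|_\theta).
\]
The last two displays and \eqref{ends} imply $\|r_I\|_\theta\le C\alpha$. Since $\int_{I^c}|\rho|=o(\alpha)$, Proposition \ref{core}(c) then yields
\[
z(x_+)-z(x_-)=-2\pi i\omega\hat\rho(\kappa)+o(\alpha)=-2i\alpha+o(\alpha).
\]
This contradicts \eqref{ends}.
\end{proof}

\section{All supercritical speeds when $\beta$ is near $1/3$}\label{near}

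As $\beta\to1/3$, the profile equation approaches that of the fifth order KdV equation. The next lemma is a form of the classical nonexistence theorem for that equation \cite{AM,HM,Ec}, and we claim no novelty for it. We prove it in the Appendix because we need it for every $\delta$ and for all zero energy solutions.

\begin{lemma}\label{ode}
Let $\delta>0$. No positive function $y$ on $\R$, bounded together with its derivatives, satisfies both
\be\label{fkdv}
(1+\delta\partial_X^2)(1-\partial_X^2)y=y^2\quad\text{and}\quad\tfrac23y^3=y^2+\delta y''^2-(1-\delta)y'^2-2\delta y'y'''.
\ee
\end{lemma}

\begin{proof}[Proof of Theorem \ref{all speeds}]
By Proposition \ref{poho}, we need only exclude a sequence of nonzero solutions $w\in L^2$ with $\beta\uparrow1/3$ and $c\downarrow1$. Such solutions lie in $H^1$, so they tend to $0$ at $\pm\infty$.

\smallskip\noindent\emph{Step 1: rescaling.} At $\beta=1/3$ we have $1-m=-k^4/90+O(k^6)$, and this function has no other real zeros. So along the sequence $p$ has exactly four zeros in a fixed strip, and they tend to $0$. Since $p$ is real and even and $p(0)>0$, near the origin
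\[
p(k)=(k^2+\mu^2)(\kappa^2-k^2)\Psi(k^2),\qquad\mu,\kappa>0.
\]
Here $\Psi$ is analytic and uniformly bounded, and $\Psi(0)\to1/90$. The coefficient of $k^2$ in $p$ is $\gamma>0$, and so $\limsup\mu/\kappa\le1$. Put $\ell^2=\mu^2+\kappa^2$. Then \eqref{pf} holds with
\[
A=\frac1{\ell^2\Psi(-\mu^2)},\qquad B=\frac1{\ell^2\Psi(\kappa^2)}.
\]
Since $A-B$ and $A\kappa^2+B\mu^2$ are bounded, the sum of the two fractions in \eqref{pf} is uniformly a symbol of order $-2$ away from the origin. The proof of Lemma \ref{fractions} therefore gives its bounds on $\eta$ and $H$ uniformly.

Write $w(x)=\ell^4\tilde w(\ell x)/90$ and $\tilde p(k)=90\ell^{-4}p(\ell k)$, and drop the tildes. Then $p(D)w=w^2$, and \eqref{pf} holds with
\[
A,B\to1,\qquad\mu^2+\kappa^2=1,\qquad|\eta|\le C\ell^4,\qquad|H|+|xH'|\le C\ell^{7/2}|x|^{-1/2}e^{-b|x|/\ell}.
\]
Along a subsequence, $\mu\to\mu_0$ and $\kappa\to\kappa_0\ge\mu_0$.

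\smallskip\noindent\emph{Step 2: the case $\mu_0=0$.} Remark \ref{general} applies, with $\gamma=k_*=1$ and $p_0=k^2(1-k^2)$. So $w$ is eventually periodic, and hence zero. This is a contradiction.

\smallskip\noindent\emph{Step 3: the case $\mu_0>0$.} Repeat the proof of Lemma \ref{apriori}(a) with $\varphi=\sech((x-x_0)/2)$. Now $\varphi/3\le\phi\le2\varphi$, $G*\phi\ge\varphi/C$ and $|H|*\phi=o(1)\varphi$, so $\int\varphi w^2\le C$. It follows as before that $s+|f|+|f'|\le C$ and $|H*w^2|=o(1)M$, where $M=\|w\|_\infty$. Thus $M\le C$.

The constant in \eqref{energy} is zero, because $w$ decays. With \eqref{harnack} this gives $|Z|^2\le CM^3$. Then \eqref{system} implies $M\le C(M^{3/2}+M^2)$, and so $M\ge1/C$.

Translate so that $|w(0)|=M$. Along a subsequence $f$ and $s$ converge in $C^1_{\rm loc}$, while $H*w^2$ and $Q$ tend to $0$ uniformly. The limit $w=f+s$ is bounded and nonzero, and
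\[
f''+\kappa_0^2f=w^2=\mu_0^2s-s'',\qquad\tfrac23w^3=f'^2+\kappa_0^2f^2+\mu_0^2s^2-s'^2.
\]
As $w$ is analytic, $w^2>0$ almost everywhere. So \eqref{harnack} is strict, and the last identity gives $w>0$. We have $s=\kappa_0^2w+w''$ and $f=\mu_0^2w-w''$. Substituting $w(x)=\mu_0^2\kappa_0^2\,y(\mu_0x)$ then yields \eqref{fkdv} with $\delta=\mu_0^2/\kappa_0^2$. This contradicts Lemma \ref{ode}.
\end{proof}

\section{Discussion}\label{discussion}

The ripple in \eqref{JW} exceeds the optimal one by a factor of order $1/\ep$. This comes from its phase: \eqref{JW} has the tail $\cos(k_*x)$, whereas the optimal tail is close to $\sin(k_*|x|)$. The same loss of one power of $\ep$ appears for the fifth order KdV equation; see \cite{Fa}.

The natural conjecture is that \eqref{TWE} has no supercritical solitary waves for any $\beta>0$. We have not proved this. Our threshold $\beta_0$ comes from a compactness argument and is not explicit. For $\beta\le\beta_0$, the speeds between the $c_0$ of Corollary \ref{cor} and $c_\sharp(\beta)\le5/2$ remain open. We also make no claim about the Euler equations, since the positivity of $\Theta$ relies on the nonlinearity being a pure square.

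\appendix
\section{Proofs of Technical Estimates}

\begin{proof}[Proof of Lemma \ref{inner lemma}]
With $U=6\gamma k\,\psi(k)$, problem \eqref{inner} becomes
\[
\psi(k)=\frac{\gamma k^2}{p_0(k)}\int_0^16t(1-t)\,\psi(tk)\,\psi((1-t)k)\,dt,\qquad\psi=1+O(k^2).
\]
The prefactor is $1+O(k^2)$, and $12\int_0^1t^3(1-t)\,dt=3/5$. So for any large $M$, the right side is a contraction on $\{|\psi-1|\le Mk^2\}$ in the norm $\sup k^{-2}|\cdot|$, over a short enough interval. This gives local existence and uniqueness.

If $U$ is known on $[0,k_1]$, then for $k_1\le k<\min\{2k_1,k_*\}$ the equation reads
\[
p_0(k)U(k)=2\int_{k_1}^kU(k-l)U(l)\,dl+\int_{k-k_1}^{k_1}U(l)U(k-l)\,dl.
\]
This is a linear Volterra equation, so $U$ extends uniquely to $[0,k_*)$. At a first positive zero of $U$ the right side of \eqref{inner} would be positive, so $U>0$. Finally take $k_1=2k_*/3$ and $Y=p_0U$. Since $U(k-l)\le C(k-l)\le Cp_0(l)$ for $k_1\le l\le k<k_*$, we get $Y(k)\le C+C\int_{k_1}^kY$. By Gronwall's inequality $Y$ is bounded.
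\end{proof}

\begin{proof}[Proof of Lemma \ref{fractions}]
The function $m$ is analytic for $|\Im k|\le1$. There it is a symbol of order $1/2$, with $|m|\sim|\beta k|^{1/2}$ at infinity. Choose $b$ so that the only zeros of $1-m$ in $|\Im k|\le3b$ are the double zero at $0$ and the simple zeros at $\pm k_*$. By Rouch\'e's theorem, and the implicit function theorem in the variable $k^2$, the zeros of $p$ in this strip are $\pm i\mu$ and $\pm\kappa$, with the stated expansions. The constants $A$ and $B$ are determined by the residues.

What is left, $\eta$, is analytic in the strip. It is uniformly bounded near the limiting zeros by the maximum principle on small discs. So $|\eta^{(j)}(k)|\le C_j\jp{\Re k}^{-1/2-j}$ for $|\Im k|\le2b$. A symbol of order $-1/2$ has a kernel that is $O(|x|^{-1/2})$, with derivative $O(|x|^{-3/2})$, and both decay rapidly at infinity. Applying this on the lines $\Im k=\pm2b$ gives \eqref{H}.
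\end{proof}

\begin{proof}[Proof of Proposition \ref{core}]
We work in the variable $K=k/\mu$, on the strip $\Sigma=\{|\Im K|\le1/4\}$. In estimates on $\Sigma$, the right side is evaluated at $\Re K$. Put
\[
N=\frac\kappa\mu,\qquad t=(|K|-N)_+,\qquad\Pi(K)=1+\frac N{1+||K|-N|}.
\]
Note that $\Pi\le C\min\{\jp K,\mu^{-1}\}$ and $\mu\jp K\le C\jp t$.

\smallskip\noindent\emph{Step 1: removing the resonance.} Let
\[
\chi=\frac{1-\zeta}{1+\zeta^2},\qquad\zeta(K)=\frac{\cosh4K}{\cosh4N}.
\]
For $|\Im K|\le1/3$ we have $|\arg\zeta|\le4/3$, and $|\zeta|$ is comparable to $e^{4(|K|-N)}$. So $\chi$ is analytic there, $\chi(\pm N)=0$, and
\be\label{chi}
|\chi|\le Ce^{-4t},\qquad|1-\chi|\le Ce^{-4(N-|K|)_+}.
\ee
Put $g_0=(1+K^2)^{-1}$ and
\[
g(K)=\frac{\mu^2\chi(K)}{Ap(\mu K)}=\chi(K)\Big(g_0(K)+\frac{B}{A(N^2-K^2)}+\frac{\mu^2}A\eta(\mu K)\Big).
\]
This is analytic on $\Sigma$. By \eqref{chi}, and Cauchy's estimate near $\pm N$,
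\be\label{g}
|g-g_0|\le C\mu^2\Pi\le C\mu,\qquad|g|\le C\jp K^{-2}\Pi e^{-3t}.
\ee
We will solve $\hat V=g\,(\hat V*\hat V)$. Then $v(x)=A^{-1}\mu^2V(\mu x)$ satisfies $p(D)v=v^2-\rho$, with
\be\label{rho}
\hat\rho(k)=(1-\chi(k/\mu))\,\hat{v^2}(k).
\ee
Now $\hat\sigma=3K/\sinh\pi K$ and $\hat\sigma=g_0\,(\hat\sigma*\hat\sigma)$. So $u=\hat V-\hat\sigma$ must solve
\be\label{u}
u-Tu=F_0+g\,(u*u),\qquad Tu:=2g\,(\hat\sigma*u),\qquad F_0:=(g-g_0)(1+K^2)\hat\sigma.
\ee
All convolutions are taken over the real line.

\smallskip\noindent\emph{Step 2: the weights.} Let $\lambda$ be large, let $\lambda\mu\le1/10$, and put
\[
\nu=\pi-\lambda\mu,\qquad W_j(K)=\jp K^j\,\Pi(K)e^{-\nu|K|},\qquad W=\mu^{3/2}W_{5/2}.
\]
Until $\lambda$ is fixed, constants do not depend on it.

For real $K$ and $S$, let $d$ be the distance from $S$ to the segment joining $0$ and $K$. Then $|S|+|K-S|=|K|+2d$. Considering the three possible positions of $S$ shows that
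\[
|K-S|\le||S|-N|+t+2d.
\]
Moreover, either $\Pi(S)\le3$ or $N\le2|S|$. It follows that $\Pi(S)\jp{K-S}\le C\jp t\jp K\jp d^2$. The same bound holds with $S$ and $K-S$ exchanged. Hence, for $i,j\in\{1,5/2\}$,
\be\label{key}
W_i(S)W_j(K-S)\le C\jp t^2\jp K^{i+j}e^{-\nu|K|-d}.
\ee
On $\Sigma$ we have $|\hat\sigma|\le CW_1e^{-\lambda\mu|K|}$. Integrating \eqref{key} and using \eqref{g}, we find on $\Sigma$ that
\be\label{conv}
|g|\,(W*W)\le CW,\qquad|g|\,(|\hat\sigma|*W)\le C\min\Big\{1,\frac1{\lambda\mu\jp K}\Big\}W.
\ee
Also
\be\label{F0}
|F_0|\le C(\mu\jp K)^{1/2}e^{-\lambda\mu|K|}W\le C\lambda^{-1/2}W.
\ee

We need a sharper bound for real $K$ with $1\le K\le k_0/\mu$, where $k_0\le k_*/4$. There $|g|\le(1+Ck_0^2)K^{-2}$ by \eqref{g}. For $0\le S\le K$,
\[
\hat\sigma(K-S)\le(6(K-S)+1)e^{-\pi(K-S)},\qquad W(S)e^{\pi S}\le\Big(\frac{S+1}K\Big)^{5/2}W(K)e^{\pi K}.
\]
The other values of $S$ contribute at most $CKW(K)$ to $\hat\sigma*W$, by \eqref{key}. Since $12\int_0^1(1-l)l^{5/2}dl=16/21$, we obtain
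\[
2|g|\,(\hat\sigma*W)\le(1+Ck_0^2)\Big(\frac{16}{21}+\frac CK\Big)W.
\]
Fix $k_0$ small and $K_0$ large. For $|K|\ge k_0/\mu$ use \eqref{conv} instead. Then, for all large $\lambda$,
\be\label{contract}
2|g|\,(\hat\sigma*W)\le\tfrac9{10}W\qquad\text{for real $K$ with }|K|\ge K_0.
\ee

\smallskip\noindent\emph{Step 3: inverting $1-T$.} Let $\mathcal Y$ be the Banach space of even functions that are continuous on $\Sigma$, analytic inside it and real on $\R$, with norm $\sup_\Sigma|u|/W$. Let $\|F\|_{\mathcal Y}\le1$.

The operator $T_0u=2g_0(\hat\sigma*u)$ is $\K_0$ on the Fourier side, and $\|T-T_0\|_{L^2\to L^2}\le C\mu$. By Section \ref{kdv}, the equation $u-Tu=F$ has a unique even solution in $L^2(\R)$, and $\|u\|_{L^2}\le C\|W\|_{L^2}\le C\mu^{3/2}$. Thus $|Tu|\le C\mu^{3/2}\le CW$ for $|K|\le K_0$. Write
\[
u-\mathbf 1_{|K|>K_0}Tu=F+\mathbf 1_{|K|\le K_0}Tu.
\]
The operator $\mathbf 1_{|K|>K_0}T$ has norm at most $1/2$ on $L^2$, since $K_0$ is large. By \eqref{contract}, it has norm at most $9/10$ with respect to $\sup_\R|\cdot|/W$. The Neumann series therefore gives $|u|\le CW$ on $\R$. The formula $u=F+Tu$ and \eqref{conv} extend $u$, with this bound, to $\Sigma$. So $\|(1-T)^{-1}\|_{\mathcal Y\to\mathcal Y}\le C$.

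\smallskip\noindent\emph{Step 4: proof of (a) and (b).} By \eqref{conv}, \eqref{F0} and Step 3, equation \eqref{u} can be solved by contraction in a ball of radius $C\lambda^{-1/2}$ in $\mathcal Y$. Fix $\lambda$ large enough for this, and so that $|u|\le W$. Shifting contours gives
\[
|V-\sigma|+|V'-\sigma'|\le C\mu^{3/2}e^{-|X|/4}.
\]
On the lines $\Im K=\pm1/4$, the function $u-T_0u=F_0+(T-T_0)u+g(u*u)$ has $L^1$ norm $O(\mu^2)$. So $|(1-\K_0)(V-\sigma)|\le C\mu^2e^{-|X|/4}$, and Section \ref{kdv} gives $|V-\sigma|\le C\mu^2e^{-|X|/4}$. This proves (a).

Since $|\hat V|\le CW_1+W$, estimate \eqref{key} yields
\be\label{VV}
\mu^2|\hat V(S)\hat V(K-S)|\le C\jp t^7e^{-\nu|K|-d}\qquad(K\in\Sigma,\ S\in\R).
\ee
Hence $\hat{v^2}(\mu K)=A^{-2}\mu^3\,\hat V*\hat V(K)$ is at most $C\jp t^8e^{-\nu|K|}$ in modulus. We have $e^{-\nu N}\le C\alpha$ and $4-\nu>1/2$. So \eqref{chi} and \eqref{rho} give
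\[
|\hat\rho(\mu K)|\le C\alpha e^{-||K|-N|/2}\qquad\text{on }\Sigma.
\]
The symbol of convolution with $J$, evaluated at $\mu K$, is bounded by $C(1+N^2\jp K^{-2})\le C(1+||K|-N|)^2$. Shifting contours proves (b).

\smallskip\noindent\emph{Step 5: proof of (c).} Let $U_\ep(k)=e^{\pi k/\mu}\hat v(k)$. By \eqref{VV}, for $0\le k\le\kappa$,
\be\label{almost}
e^{\pi k/\mu}\hat{v^2}(k)=\int_0^kU_\ep(l)U_\ep(k-l)\,dl+O(\mu),
\ee
and the integrand is uniformly bounded. For $k<\kappa$, the left side equals $p(k)U_\ep(k)/\chi(k/\mu)$. For $0<k<k_*$ define
\[
\Delta(k)=\limsup_{\ep\to0,\ k'\to k}|U_\ep(k')-U(k')|.
\]
The contribution of $\hat\sigma$ to $U_\ep$ tends to $6\gamma k$. So the bound $|u|\le W$ and Lemma \ref{inner lemma} give $\Delta(k)\le Ck^{5/2}/(k_*-k)$. Subtract \eqref{inner} from \eqref{almost} and apply Fatou's lemma. Since $\chi(k'/\mu)\to1$ and $p\to p_0$, we get
\[
p_0(k)\Delta(k)\le\int_0^k\Delta(l)\,(2U+\Delta)(k-l)\,dl.
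\]
Let $M=\sup_{0<k\le k_1}k^{-5/2}\Delta(k)<\infty$. The last inequality gives $M\le(\frac{16}{21}+Ck_1^{3/2})M$, so $M=0$ for small $k_1$. Gronwall's inequality then gives $\Delta=0$ on $(0,k_*)$.

Thus $U_\ep\to U$ locally uniformly on $(0,k_*)$. Apply bounded convergence to \eqref{almost} at $k=\kappa$. Since $\chi(N)=0$, we conclude that $e^{\pi\kappa/\mu}\hat\rho(\kappa)\to\Theta$. This is (c).
\end{proof}

\begin{proof}[Proof of Lemma \ref{ode}]
Suppose $y$ exists, and put $q=\delta y'''+(1-\delta)y'$. Then $q'=y-y^2$. By \eqref{fkdv}, $y\ge3/2$ at every critical point. So each component of $\{y<3/2\}$ is unbounded, and $y$ is monotone on it. Since $q$ is bounded, $y$ cannot stay above $3/2$ on a half line. Hence $y$ tends at both ends to an equilibrium satisfying \eqref{fkdv}, which must be $0$.

The origin is a saddle-center whose center manifold is filled with periodic orbits. So $y(X)$ and $y(-X)$ both lie on the positive branch of its one-dimensional unstable manifold. Therefore $y$ is even about some point $X_1$, and $q(X_1)=0$. Let $X_*\le X_1$ be the first critical point of $y$. Then $y\ge3/2$ on $[X_*,X_1]$, so $q$ decreases there and $\delta y'''(X_*)=q(X_*)\ge0$. We now show that in fact $y'''(X_*)<0$.

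Near $-\infty$, $y$ is an analytic function of $e^X$. Given $X_0$, let $\xi=\sech^2((X-X_0)/2)$ and expand
\[
y=\sum_{n\ge1}y_n\xi^n,\qquad\phi:=y-y''=\sum_{n\ge2}\phi_n\xi^n.
\]
As $X_0$ ranges over $\R$, $y_1$ ranges over $(0,\infty)$. Since $\partial_X^2\xi^n=n^2\xi^n-n(n+\frac12)\xi^{n+1}$, for $n\ge2$ we have, with $\phi_1=0$,
\begin{align*}
(1+\delta n^2)\phi_n&=\delta(n-1)(n-\tfrac12)\phi_{n-1}+\sum_{j=1}^{n-1}y_jy_{n-j},\\
(n^2-1)y_n&=(n-1)(n-\tfrac12)y_{n-1}-\phi_n.
\end{align*}
Define $g_1=1$ and $g_n=g_{n-1}(n-\frac12)/(n+1)$, so that $g_n$ is comparable to $n^{-3/2}$. With $Y_n=y_n/g_n$, the second recursion is
\[
Y_{n-1}-Y_n=\frac{\phi_n}{(n^2-1)g_n}.
\]
Suppose that $y_2,\dots,y_{n-1}\ge0$. Then $\phi_2,\dots,\phi_n>0$, and so $y_j\le y_1g_j$ for $j\le n$. The sum in the first recursion is therefore at most $Cy_1^2n^{-3/2}$. Since $\delta(n-1)(n-\frac12)/(1+\delta n^2)=1-\frac3{2n}+O(n^{-2})$, we find
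\be\label{series}
C^{-1}y_1^2n^{-3/2}\le\phi_n\le Cy_1^2n^{-3/2},\qquad0<Y_{n-1}-Y_n\le Cy_1^2n^{-2}.
\ee

Consider the set of $y_1>0$ for which every $y_n\ge0$. It contains all small $y_1$, by \eqref{series}. It is closed in $(0,\infty)$, and it is bounded because $y_2<0$ for large $y_1$. Let $y_1$ be its maximum. Then $Y_n\to0$. For otherwise \eqref{series}, and the continuity in $y_1$ of finitely many $Y_n$, would put larger values in the set.

For this $y_1$ both series converge on $0\le\xi\le1$, and by analyticity they represent $y$ and $\phi$ on $X\le X_0$. In particular $y'>0$ for $X<X_0$. As $X\uparrow X_0$, the quantity $\sum n^{-3/2}(1-\xi^n)$ is comparable to $\sqrt{1-\xi}$, and hence to $X_0-X$. Since $y_n=o(n^{-3/2})$ we get $y'(X_0)=0$, so $X_0=X_*$. The lower bound in \eqref{series} gives $\phi'(X_*)>0$, which means $y'''(X_*)<0$.
\end{proof}

\begin{thebibliography}{99}

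\bibitem{AY} T.~R. Akylas and T.-S. Yang, On short-scale oscillatory tails of long-wave disturbances, \emph{Stud. Appl. Math.} 94 (1995), 1--20.

\bibitem{AM} C.~J. Amick and J.~B. McLeod, A singular perturbation problem in water waves, \emph{Stability Appl. Anal. Contin. Media} 1 (1991), 127--148.

\bibitem{BS} B. Bakker and A. Scheel, Spatial Hamiltonian identities for nonlocally coupled systems, \emph{Forum Math. Sigma} 6 (2018), e22.

\bibitem{BGP} I. Baldom\'a, M. Guardia and D.~E. Pelinovsky, On a countable sequence of homoclinic orbits arising near a saddle-center point, \emph{Comm. Math. Phys.} (2025).

\bibitem{BGLP} R. Barrio, V. Gelfreich, J.~T. L\'azaro and J.~R. Pacha, Singularly embedded solitons and Stokes phenomenon in the fifth order KdV equation, arXiv:2611.18102.

\bibitem{Be} J.~T. Beale, Exact solitary water waves with capillary ripples at infinity, \emph{Comm. Pure Appl. Math.} 44 (1991), 211--257.

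\bibitem{Ec} W. Eckhaus, Singular perturbations of homoclinic orbits in $\R^4$, \emph{SIAM J. Math. Anal.} 23 (1992), 1269--1290.

\bibitem{Fa} T.~E. Faver, Phase-shifted nanopteron solutions to a singularly perturbed Korteweg--de Vries equation, arXiv:2608.19097.

\bibitem{FS} G. Faye and A. Scheel, Center manifolds without a phase space, \emph{Trans. Amer. Math. Soc.} 370 (2018), 5843--5885.

\bibitem{GJ} R. Grimshaw and N. Joshi, Weakly nonlocal solitary waves in a singularly perturbed Korteweg--de Vries equation, \emph{SIAM J. Appl. Math.} 55 (1995), 124--135.

\bibitem{HM} J.~M. Hammersley and G. Mazzarino, Computational aspects of some autonomous differential equations, \emph{Proc. Roy. Soc. London A} 424 (1989), 19--37.

\bibitem{JTW} M.~A. Johnson, T. Truong and M.~H. Wheeler, Solitary waves in a Whitham equation with small surface tension, \emph{Stud. Appl. Math.} 148 (2022); arXiv:2103.02675.

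\bibitem{JW} M.~A. Johnson and J.~D. Wright, Generalized solitary waves in the gravity-capillary Whitham equation, \emph{Stud. Appl. Math.} 144 (2020); arXiv:1807.11469.

\bibitem{Lo} E. Lombardi, \emph{Oscillatory Integrals and Phenomena Beyond All Algebraic Orders}, Lecture Notes in Math. 1741, Springer, 2000.

\bibitem{Ma} O.~I.~H. Maehlen, Solitary waves for weakly dispersive equations with inhomogeneous nonlinearities, arXiv:1902.05372.

\bibitem{MP} E. Mitidieri and S.~I. Pohozaev, A priori estimates and blow-up of solutions to nonlinear partial differential equations and inequalities, \emph{Proc. Steklov Inst. Math.} 234 (2001).

\bibitem{PRG} Y. Pomeau, A. Ramani and B. Grammaticos, Structural stability of the Korteweg--de Vries solitons under a singular perturbation, \emph{Physica D} 31 (1988), 127--134.

\bibitem{Su} S.~M. Sun, Non-existence of truly solitary waves in water with small surface tension, \emph{Proc. Roy. Soc. London A} 455 (1999), 2191--2228.

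\bibitem{SS} S.~M. Sun and M.~C. Shen, Exponentially small estimate for the amplitude of capillary ripples of a generalized solitary wave, \emph{J. Math. Anal. Appl.} 172 (1993), 533--566.

\bibitem{Wh} G.~B. Whitham, \emph{Linear and Nonlinear Waves}, Wiley, 1974.

\end{thebibliography}

\end{document}
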